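\documentclass[12pt]{iopart}

\expandafter\let\csname equation*\endcsname\relax
\expandafter\let\csname endequation*\endcsname\relax
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\newcommand{\C}{\mathcal{C}}
\newcommand{\ket}[1]{\lvert #1\rangle}

\begin{document}

\title[Secular terms of cooperative decay]{Secular Terms on the SU(3) Triangle and Beyond:
Sharp Bateman Degrees and Macroscopic Jordan Blocks in Cooperative Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The populations and edge fluxes of $N$ cooperatively decaying multi-level atoms are sums of
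polynomials times exponentials. Existing exact solutions bound the polynomial degrees by
counting repeated exit rates, but leave their true size open. We determine the growth exponent
of the largest degree for all three three-level topologies and all rates. For the Ladder with
$\Gamma_{32}/\Gamma_{21}=1+1/k$, $k$ a positive integer, the degree is exactly $N-k$ once
$N\ge3k+1$. For the Ladder with equal rates it is $\sqrt{2N}+O(1)$, and we give its exact value
and the full Jordan form. In every other case it is $N^{o(1)}$, and for irrational ratios it is
at most one. At ratio $2$ the intensity radiated by a fully inverted sample contains a term
$t^{N-1}e^{-2N\Gamma_{21}t}$, whose coefficient we find in closed form; no three-level system
with $N\ge4$ has a higher power. For any number of levels we prove a sharp, $N$-independent
bound on the degree at rationally independent rates. We also show that a dipole-allowed level
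scheme admits degrees proportional to $N$ if and only if it contains a two-step cascade.
\end{abstract}

\maketitle

\section{Introduction}

Dicke's superradiant burst~\cite{Dicke1954} is described, for a small sample of $N$ two-level
atoms, by a master equation on a chain of $N+1$ states~\cite{BSH1971}. Lee solved this equation
exactly~\cite{LeeI,LeeII}, and Holzinger and Genes later expressed the solution through
residues~\cite{HolzingerGenes}. It has the form that Bateman found for radioactive decay
chains~\cite{Bateman1910}, with one modification. The exit rates of the Dicke states coincide
in pairs, so secular terms $te^{-\lambda t}$ appear. No higher power of $t$ occurs, whatever
the value of $N$.

For multi-level atoms~\cite{Agarwal1974} the chain becomes a lattice. The three-level Ladder,
$\Lambda$ and Vee have been studied numerically~\cite{Ariunbold2022,ABLambda,ABVee}, as have
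the seven four-level topologies~\cite{Lutsukh2026}. For one excited level with several ground
levels, Mok \textit{et al}~\cite{Mok} analysed the final state, and Holzinger
\textit{et al}~\cite{HolzingerMulti} wrote the whole evolution as a sum over decay paths. The
most general solution is that of Ariunbold and Sivaraman~\cite{AS2026}. On any finite acyclic
decay graph they obtain each population, and with it each edge flux, from a recursion for
polynomials multiplying exponentials. The degree of each polynomial is less than the
multiplicity of the corresponding exit rate among the ancestors of the state. They also exhibit
coincidences that hold at all rates and lead to terms of degree one. A classification of these
is deferred to a companion note, which we have not seen and which may overlap with the counting
in Section~\ref{sec:jordan}.

None of these solutions says which powers of $t$ are actually present. The multiplicity bound
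can be far too large: for the equal-rate $\Lambda$ it grows linearly with $N$, while the true
degree is one. Lower bounds meet a different difficulty. A secular coefficient is a sum over
many paths with both signs, and it can vanish. The question is also a spectral one, because a
term of degree $\ell$ requires a Jordan block of size $\ell+1$, that is, an exceptional point
of that order. Second-order exceptional points are known to occur extensively in dissipative
collective spins~\cite{Rubio2022,Molina2026}, and arbitrary orders occur for a damped
oscillator~\cite{Tay2023}. To our knowledge, orders growing with $N$ have not been identified
in purely spontaneous cooperative decay.

The present paper replaces the degree bound of~\cite{AS2026} by sharp statements, of which
there are three. On the SU(3) triangle the largest degree grows as $N$, as $N^{1/2}$ or as
$N^{o(1)}$. We identify the rates in each class and give the degree exactly in the first two.
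For an arbitrary level scheme with rationally independent rates, the degree is bounded by a
number read off from the level diagram, and this bound is attained. Finally, degrees
proportional to $N$ are possible in exactly those dipole-allowed schemes in which some level
both receives and emits.

Section~\ref{sec:framework} defines the secular degree, expresses leading coefficients through
resonant chains, and states the three-level classification (Table~\ref{tab:main}).
Section~\ref{sec:independent} treats rationally independent rates for any number of levels.
Section~\ref{sec:rational} treats rational ratios on the triangle, and
Section~\ref{sec:cascade} proves the cascade criterion. Section~\ref{sec:conclusions} lists
what remains open.

\section{Resonant chains on the SU($d$) lattice}
\label{sec:framework}

\subsection{States, level schemes, and the generator}

A \emph{level scheme} consists of $d$ levels and a nonempty acyclic set $\C$ of channels
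$m\to n$ with rates $\Gamma_{nm}>0$. A level is \emph{emitting} if a channel leaves it, and
\emph{dark} otherwise. A \emph{route} is a directed sequence of channels. The scheme is
\emph{dipole-allowed} if the levels carry parities and every channel changes the parity.

The symmetric states of $N$ atoms are the occupation vectors $\bm q\in\mathbb{Z}_{\ge0}^d$ with
$\sum_iq_i=N$. Channel $m\to n$ takes $\bm q$ to $\bm q-\bm e_m+\bm e_n$ at rate
$\Gamma_{nm}F_{nm}(\bm q)$~\cite{AS2026,Lutsukh2026}. The \emph{edge factors} and the exit rate
are
\begin{equation}
F_{nm}(\bm q)=q_m(q_n+1),\qquad
r(\bm q)=\sum_{(m\to n)\in\C}\Gamma_{nm}F_{nm}(\bm q).
\label{eq:rates}
\end{equation}
The populations obey $\dot P=QP$. The entry $Q_{\bm v\bm u}$ is the rate of the edge
$\bm u\to\bm v$, if there is one, and $Q_{\bm u\bm u}=-r(\bm u)$. We write $\bm u\prec\bm v$ if
a path of positive length leads from $\bm u$ to $\bm v$. This is a strict partial order, so $Q$
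is triangular with eigenvalues $-r(\bm q)$.

We shall use one elementary fact about this order. Count how often each channel is used along
a path from $\bm u$ to $\bm v$. The counts form a nonnegative integer flow on the acyclic level
diagram, and such a flow splits into unit flows along routes. Hence $\bm v-\bm u$ is a sum of
\emph{transfers} $\bm e_j-\bm e_i$, each following a route from a level with $v_i<u_i$ to a
level with $v_j>u_j$.

For the three-level topologies we call the two rates $a$ and $b$, and put $\rho=b/a$:
\begin{equation}
\begin{aligned}
\text{Ladder }(1{\to}2,\ 2{\to}3):&\quad r=a\,q_1(q_2+1)+b\,q_2(q_3+1),\\
\Lambda\ (1{\to}2,\ 1{\to}3):&\quad r=q_1\,[a(q_2+1)+b(q_3+1)],\\
\text{Vee }(1{\to}3,\ 2{\to}3):&\quad r=(q_3+1)(a\,q_1+b\,q_2).
\end{aligned}
\label{eq:three}
\end{equation}
For the Ladder, $\rho=\Gamma_{32}/\Gamma_{21}$. Multiplying all rates by a constant only
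changes the unit of time.

\subsection{The secular degree and its leading coefficient}

Let $P_{\bm v\bm u}(t)=(e^{tQ})_{\bm v\bm u}$ be the population of $\bm v$ for the initial state
$\bm u$. An edge flux is a constant multiple of a population, so it contains the same powers
of $t$.

\begin{definition}[Secular degree]
The secular degree $\nu_N$ is the largest $\ell$ such that $t^\ell e^{-\lambda t}$ occurs with
nonzero coefficient in some $P_{\bm v\bm u}(t)$, for some $\lambda$. Equivalently, $\nu_N+1$ is
the size of the largest Jordan block of $Q$.
\end{definition}

\begin{definition}[Resonant chains and links]
Fix $\lambda$. A state is resonant if its exit rate is $\lambda$, and the resonant states form
the class of $\lambda$. A resonant chain is a sequence $\bm u_0\prec\dots\prec\bm u_\ell$ of
resonant states. The link between resonant states $\bm u\prec\bm v$ is
\begin{equation}
L(\bm u,\bm v)=\sum_{\pi}\frac{w(\pi)}{\prod_{\bm x}\,[r(\bm x)-\lambda]}.
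\end{equation}
Here $\pi$ runs over the paths from $\bm u$ to $\bm v$ with no resonant interior state, $w(\pi)$
is the product of the edge rates of $\pi$, and $\bm x$ runs over its interior states.
\end{definition}

The next lemma is standard, and we include its short proof for completeness. Its upper bound is
a case of the index theorem for block triangular matrices~\cite{FH1988,HRS1989}, and the path
expansion behind it is the one used in~\cite{HolzingerMulti}.

\begin{lemma}[Leading coefficient]\label{lem:lead}
Suppose that no path from $\bm u$ to $\bm v$ contains more than $\ell+1$ resonant states. Then
the polynomial multiplying $e^{-\lambda t}$ in $P_{\bm v\bm u}(t)$ has degree at most $\ell$,
and its coefficient of $t^\ell$ is
\begin{equation}
\frac1{\ell!}\sum_{\pi}w(\pi)\prod_{\bm x\in\pi,\ r(\bm x)\ne\lambda}\frac1{r(\bm x)-\lambda},
\label{eq:lead}
\end{equation}
summed over the paths with exactly $\ell+1$ resonant states. If $\bm u$ and $\bm v$ are
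resonant, this equals
\begin{equation}
\frac1{\ell!}\sum_{\bm u=\bm u_0\prec\dots\prec\bm u_\ell=\bm v}\
\prod_{j=0}^{\ell-1}L(\bm u_j,\bm u_{j+1}),
\label{eq:chain}
\end{equation}
summed over resonant chains.
\end{lemma}

\begin{proof}
The off-diagonal part of $Q$ is nilpotent, so the expansion of the resolvent in that part
terminates:
$(s-Q)^{-1}_{\bm v\bm u}=\sum_\pi w(\pi)\prod_{\bm x\in\pi}[s+r(\bm x)]^{-1}$.
A path with $j$ resonant states has a pole of order $j$ at $s=-\lambda$. Since
$(s+\lambda)^{-\ell-1}$ is the Laplace transform of $t^\ell e^{-\lambda t}/\ell!$, we
obtain~\eqref{eq:lead}. Cutting each path at its resonant states gives~\eqref{eq:chain}.
\end{proof}

A long chain is therefore necessary for a high degree. It is not sufficient.

\begin{remark}[A coincidence without a secular term]\label{rem:cancel}
Take the $\Lambda$ with $N=38$, $a=2$ and $b=1$. The states $\bm u=(24,13,1)$ and
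$\bm v=(20,15,3)$ satisfy $\bm u\prec\bm v$, and both have exit rate $720$. After $i$ emissions
into level $2$ and $j$ into level $3$, the gap $r-720$ equals $(24-i-j)(30+2i+j)-720$. The six
paths from $\bm u$ to $\bm v$ have equal weights, so the link is proportional to
\begin{equation*}
\frac1{16\cdot28\cdot15}-\frac1{7\cdot16\cdot6}
+\frac16\Big(\frac1{16}-\frac17\Big)\Big(\frac1{15}-\frac16\Big)=\frac{1-10+9}{6720}=0 .
\end{equation*}
Thus $P_{\bm v\bm u}$ contains no term $te^{-720t}$. The recursion of~\cite[Theorem~5]{AS2026}
is unaffected. However, the accompanying assertion that each coincidence along a chain raises
the degree holds only for individual terms, which may cancel in the sum over parents.
\end{remark}

\subsection{Secular fingerprints of the three topologies}

Let $\sigma_N$ be the largest integer that has the parity of $N$ and does not exceed
$\sqrt{2N}$. Let $\varepsilon_N=1$ if $2N+3$ is a perfect square, and $\varepsilon_N=0$
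otherwise.

\begin{theorem}[Three-level classification]\label{thm:main}
The secular degree of the Ladder, $\Lambda$ and Vee is as given in Table~\ref{tab:main}. In
particular, for fixed rates,
\begin{equation}
\lim_{N\to\infty}\frac{\log(1+\nu_N)}{\log N}=
\begin{cases}
1,&\text{Ladder with }\rho\in\{2,\frac32,\frac43,\dots\},\\
\frac12,&\text{Ladder with }\rho=1,\\
0,&\text{in all other cases.}
\end{cases}
\end{equation}
In the first two rows of the table the degree is attained from the fully inverted state
$\ket{N,0,0}$. For $N\ge4$, the maximum of $\nu_N$ over all three topologies and all rates is
exactly $N-1$.
\end{theorem}

The proof occupies Sections~\ref{sec:independent} and~\ref{sec:rational}. The last sentence of
the theorem is Corollary~\ref{cor:max}.

\begin{table}[t]
\centering
\caption{Secular degree on the SU(3) triangle. Here $k$ is a positive integer, and the constant
$C$ does not depend on the rates.}
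\label{tab:main}
\small
\begin{tabular}{@{}lllll@{}}
\toprule
Topology & Ratio $\rho$ & $\nu_N$ & Range & Proof\\
\midrule
Ladder & $1+1/k$ & $N-k$ & $N\ge3k+1$ & Theorem~\ref{thm:linear}\\
Ladder & $1$ & $\sigma_N+\varepsilon_N$ & $N\ge1$ & Theorem~\ref{thm:equal}\\
$\Lambda$, Vee & $1$ & $1$ & $N\ge3$ & Proposition~\ref{prop:rest}\\
any & irrational & $\le1$ & $N\ge1$ & Theorem~\ref{thm:generic}\\
any & all remaining & $\le N^{C/\log\log N}$ & $N\ge3$ & Proposition~\ref{prop:rest}\\
\bottomrule
\end{tabular}
\end{table}

\section{Rationally independent rates}
\label{sec:independent}

\subsection{Term-by-term coincidences}

If the rates are linearly independent over $\mathbb{Q}$, two states have the same exit rate
only when all their edge factors agree. This forces each emitting level to move opposite to its
targets, which leaves very little room for a chain.

The \emph{descendants} of a level are the level itself and all levels reachable from it by
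routes. Let $\mu(\C)$ be the largest number of emitting levels whose sets of descendants are
pairwise disjoint. Then $\mu(\C)\le\lfloor d/2\rfloor$, and $\mu(\C)=1$ whenever there is a
single dark level.

\begin{lemma}[Term-by-term chains are short]\label{lem:short}
If $\bm u_0\prec\dots\prec\bm u_\ell$ all have the same edge factors, then $\ell\le\mu(\C)$.
\end{lemma}

\begin{proof}
Call the differences $\bm u_{j+1}-\bm u_j$ \emph{steps}, and call a level \emph{moving} if its
occupation is not constant along the chain. Let $m$ be a moving emitting level. It is occupied
in some member of the chain, so $F_{nm}>0$ for each of its channels, and hence it is occupied in
every member. Since $q_n+1=F_{nm}/q_m$, in each step $q_m$ and $q_n$ either both stay fixed or
change in opposite directions.

Join two moving levels when a channel connects them, and consider the connected components.
Each component contains all descendants of its members. On a given component a step either
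vanishes, or vanishes nowhere and has opposite signs at the ends of every channel. Each
component contains a dark level, and dark levels never lose atoms. Therefore all steps that
change the component have the same sign pattern on it. Also, every transfer starts at a moving
level and so stays within one component.

We claim that a component is changed by at most one step. Otherwise let $\bm u,\bm v,\bm w$ be
the first three distinct restrictions of the chain to it. Put $\bm\delta=\bm v-\bm u$,
$\bm\delta'=\bm w-\bm v$ and $\theta_i=\delta_i'/\delta_i>0$. For a channel $m\to n$ in the
component,
\begin{equation}
\delta_n=-\frac{F_{nm}\delta_m}{u_mv_m},\qquad
\delta_n'=-\frac{F_{nm}\delta_m'}{v_mw_m},\qquad\text{so}\qquad
\frac{\theta_n}{\theta_m}=\frac{u_m}{w_m}.
\label{eq:theta}
\end{equation}
Consider a transfer of $\bm\delta$ with route $i_0\to\dots\to i_J$. The signs of $\bm\delta$
alternate along it, starting negative and ending positive, so $J$ is odd. For $l<J$ let $R_l>1$
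be the larger of $u_{i_l}$ and $w_{i_l}$ divided by the smaller. The edge factor of
$i_l\to i_{l+1}$ is the same in $\bm u$ and $\bm w$. Hence $R_l$ is also the larger of
$u_{i_{l+1}}+1$ and $w_{i_{l+1}}+1$ divided by the smaller. Adding one to two distinct positive
numbers brings their ratio closer to one, so $R_l<R_{l+1}$ for $l+1<J$. Now~\eqref{eq:theta}
gives
\begin{equation*}
\frac{\theta_{i_J}}{\theta_{i_0}}=R_0\,\frac{R_2}{R_1}\cdots\frac{R_{J-1}}{R_{J-2}}>1 .
\end{equation*}
Summing over the levels of the component, and then over the transfers of $\bm\delta$ inside it,
we find
\begin{equation*}
\sum_i\delta_i'=\sum_i\theta_i\delta_i=\sum_{\text{transfers}}(\theta_{i_J}-\theta_{i_0})>0 .
\end{equation*}
But the transfers of $\bm\delta'$ also stay within components, so $\sum_i\delta'_i=0$. This
contradiction proves the claim.

Every step contains a transfer, and thus changes a component that has an emitting level.
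Different steps change different components. Choosing one such level for each step gives $\ell$
emitting levels with disjoint sets of descendants.
\end{proof}

\subsection{The sharp degree for an arbitrary level scheme}

To see that the bound is attained we need a link that does not cancel. We obtain one by passing
through the equal-rate point, where all paths contribute with the same sign.

\begin{theorem}[Degree at independent rates]\label{thm:generic}
For any level scheme whose rates are linearly independent over $\mathbb{Q}$, we have
$\nu_N\le\mu(\C)$ for all $N$. If the rates are algebraically independent over $\mathbb{Q}$,
then $\nu_N=\mu(\C)$ for infinitely many $N$.
\end{theorem}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:lead} and~\ref{lem:short}.

For the lower bound, first consider a \emph{star}: one emitting level with $g$ dark targets.
Fix $n\ge2$. Let $\bm u$ have $gn$ atoms, all in the emitting level. Let $\bm v$ have $g$ atoms
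in the emitting level and $n-1$ in each target. Then $\bm u\prec\bm v$, and every edge factor of
both states equals $gn$. An interior state of a path between them has $h$ atoms in the emitting
level, with $g<h<gn$. When all rates equal $1$, its gap is
\begin{equation*}
r-\lambda=h(gn+g-h)-g^2n=(h-g)(gn-h)>0 .
\end{equation*}
So the link is a rational function of the rates, with rational coefficients, that is defined
and positive at one point. At algebraically independent rates none of its denominators
vanishes, and neither does its value. Thus $P_{\bm v\bm u}$ contains $te^{-\lambda t}$.

Now choose $\mu=\mu(\C)$ emitting levels with disjoint descendants. Among the descendants of
each there is an emitting level all of whose targets are dark. This gives $\mu$ disjoint stars.
Prepare each as above, with any $n\ge2$, and leave all other levels empty. The stars evolve
independently, so their populations multiply. They use different channels, so a sum of one exit
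rate from each star determines its summands. The product of the $\mu$ secular terms therefore
cannot cancel, and a term of degree $\mu$ occurs.
\end{proof}

All three three-level topologies have $\mu=1$, as do the seven four-level topologies
of~\cite{Lutsukh2026}. At rationally independent rates they behave like Dicke's chain: nothing
beyond $te^{-\lambda t}$ appears.

\subsection{The Jordan form on the triangle}
\label{sec:jordan}

On the triangle we can also count the blocks. The $\Lambda$ and the Vee are treated together by
writing
\begin{equation}
r=h\,(ay_1+by_2),\qquad h+y_1+y_2=M .
\label{eq:hub}
\end{equation}
For the $\Lambda$, $h=q_1$, $\bm y=(q_2+1,q_3+1)$ and $M=N+2$. For the Vee, $h=q_3+1$,
$\bm y=(q_1,q_2)$ and $M=N+1$. In both cases $h$ is strictly monotone along paths.

\begin{theorem}[Generic Jordan form]\label{thm:jordan}
Let $\rho$ be transcendental. Every Jordan block of $Q$ has size one or two, and the number of
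size two is
\begin{equation*}
\begin{aligned}
\text{Ladder:}&\quad\lfloor N/2\rfloor,\\
\Lambda:&\quad\textstyle\sum_{1\le h<(N+2)/2}\,[\gcd(h,N+2)-1],\\
\text{Vee:}&\quad\textstyle\sum_{1\le h<(N+1)/2}\,[\gcd(h,N+1)+1].
\end{aligned}
\end{equation*}
In particular, the $\Lambda$ generator is diagonalizable if and only if $N=2$ or $N+2$ is prime.
\end{theorem}

\begin{proof}
All coincidences are term by term. By Lemma~\ref{lem:lead}, a class with no two comparable
states gives only blocks of size one. This covers $\lambda=0$.

\emph{Ladder.} Let $\bm u\prec\bm v$ have equal edge factors. Then $v_1\le u_1$ and
$v_3\ge u_3$, so $u_2(u_3+1)=v_2(v_3+1)$ gives $v_2\le u_2$. Since $\bm u\ne\bm v$, the equality
$u_1(u_2+1)=v_1(v_2+1)$ forces $u_1=v_1=0$. The class therefore lies on the row $q_1=0$, where
$r=bq_2(N+1-q_2)$. It is one of the $\lfloor N/2\rfloor$ palindromic pairs of~\cite{AS2026}. Its
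two states are joined by a single path, so the link is nonzero.

\emph{$\Lambda$ and Vee.} Two distinct states with the same positive exit rate satisfy
$h\bm y=h'\bm y'$ with $h\ne h'$. Adding components gives $h(M-h)=h'(M-h')$, so $h'=M-h$. Hence
a class has at most two members. Take $h<h'$ and put $g=\gcd(h,M)$. The solutions are
\begin{equation*}
\bm y=\frac{h'}g\,(j,g-j),\qquad\bm y'=\frac hg\,(j,g-j),
\end{equation*}
with $1\le j\le g-1$ for the $\Lambda$ and $0\le j\le g$ for the Vee. As $\bm y\ge\bm y'$
componentwise, the two states are comparable. At $a=b=1$, an interior state with value $h''$
has gap $(h''-h)(h'-h'')>0$. As in Theorem~\ref{thm:generic}, the link is then nonzero at
transcendental $\rho$.

The $\Lambda$ sum vanishes exactly when $M$ has no prime factor below $M/2$, that is, when $M$
is prime or $M=4$.
\end{proof}

For $N=14$ the sums equal $5$ and $22$, in agreement with the coincidences counted
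in~\cite{AS2026}.

\section{Rational ratios on all three topologies}
\label{sec:rational}

\subsection{A factorization of the Ladder exit rate}

At rational $\rho$, a class is the set of lattice states on a conic. For the Ladder, put
$c=b-a$ and $S=aq_1+b(q_3+1)$. Then $r=q_2S+aq_1$, and using $q_1+q_2+q_3=N$ one checks the two
identities
\begin{gather}
r=b\,q_2(N+1-q_2)+q_1(a-cq_2),\label{eq:fixed}\\
c^2r-ab\,[c(N+1)-a]=(cq_2-a)(cS-ab).\label{eq:factor}
\end{gather}
The conic is a parabola if $c=0$. Otherwise it is a hyperbola, which degenerates into two lines
at one value of $r$. One of these lines is $q_2=a/c$, and it can carry states only if $a/c$ is a
positive integer $k$, that is, if $\rho=1+1/k$. The line, the parabola and the proper hyperbola
produce the three exponents of Theorem~\ref{thm:main}.

\subsection{Ratios $1+1/k$: a block of macroscopic size}

Suppose $k$ atoms occupy the middle level. Moving one atom from level $1$ to level $3$ lowers
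the upper emission rate by $a(k+1)$ and raises the lower one by $bk$. At $\rho=1+1/k$ these
changes balance, so the exit rate is constant along a whole row of the triangle.

\begin{theorem}[Linear degree]\label{thm:linear}
Consider the Ladder with $a=k$, $b=k+1$ and $N\ge3k+1$, and put $\lambda_k=k(k+1)(N+1-k)$. The
eigenvalue $-\lambda_k$ has exactly two Jordan blocks, of sizes $N-k+1$ and $1$, and
$\nu_N=N-k$. For the initial state $\ket{N,0,0}$, the population of $\ket{0,k,N-k}$ contains
$t^{N-k}e^{-\lambda_kt}$ with nonzero coefficient.
\end{theorem}

\begin{proof}
\emph{The class.} With $c=1$, identity~\eqref{eq:factor} reads
\begin{equation}
r-\lambda_k=(q_2-k)\,[S-k(k+1)],\qquad S=kq_1+(k+1)(q_3+1).
\label{eq:factork}
\end{equation}
If $S=k(k+1)$, then $k$ divides $q_3+1$, which forces $q_3=k-1$ and $q_1=0$. So the class of
$\lambda_k$ consists of
\begin{equation}
\bm u_j=(N-k-j,\,k,\,j)\quad(0\le j\le N-k)\qquad\text{and}\qquad\bm z=(0,\,N+1-k,\,k-1).
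\label{eq:class}
\end{equation}
The $\bm u_j$ form a chain with $N-k+1$ members. Along paths $q_1$ never increases and $q_3$
never decreases. Hence only $\bm u_0,\dots,\bm u_{k-1}$ can precede $\bm z$, and only
$\bm u_{N-k}$ can follow it. A chain through $\bm z$ has at most $k+2<N-k+1$ members, so the
$\bm u_j$ form the unique longest chain.

\emph{The links.} Write $n=N-k-j\ge1$. Exactly two paths lead from $\bm u_j$ to $\bm u_{j+1}$,
through $(n-1,k+1,j)$ and through $(n,k-1,j+1)$. By~\eqref{eq:factork} these states have gaps
$D$ and $-(D+2k+1)$, where
\begin{equation*}
D=(k+1)(N-2k)-n+1\ \ge\ k(N-2k-1)+1\ >\ 0 .
\end{equation*}
Inserting the edge rates gives
\begin{equation}
L(\bm u_j,\bm u_{j+1})=k(k+1)\,n\,(j+1)\left[\frac{(k+1)^2}{D}-\frac{k^2}{D+2k+1}\right]>0 .
\label{eq:link}
\end{equation}
By Lemma~\ref{lem:lead}, the largest block of $-\lambda_k$ has size $N-k+1$. The class has
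$N-k+2$ members, which leaves one block of size one. The path from $\ket{N,0,0}$ to $\bm u_0$ is
unique and meets no earlier resonant state. Starting from $\ket{N,0,0}$ therefore only
multiplies the leading coefficient by a nonzero factor in~\eqref{eq:lead}.

\emph{The other eigenvalues.} By~\eqref{eq:factork}, a class with $\lambda\ne\lambda_k$ has
$q_2\ne k$ throughout, and by~\eqref{eq:fixed} it has at most one state for each value of $q_2$.
We also have
\begin{equation*}
k(N+1-q_2)<S\le(k+1)(N+1-q_2).
\end{equation*}
Thus $S>k(k+1)$ for $q_2\le N-k$, and $S\le k(k+1)$ for $q_2>N-k$. It follows
from~\eqref{eq:factork} that $\lambda>\lambda_k$ requires $k<q_2\le N-k$, while
$\lambda<\lambda_k$ requires $q_2<k$ or $q_2>N-k$. The class has at most
$\max(N-2k,2k)\le N-k$ members, so it cannot give a larger block.
\end{proof}

The term is visible in the total radiated intensity
$I(t)=\sum_{\bm q}p(\bm q,t)\sum_{m\to n}\hbar\omega_{nm}\Gamma_{nm}F_{nm}(\bm q)$, where
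$\hbar\omega_{nm}$ is the photon energy of the channel. For $k=1$ the product of the links can
be evaluated.

\begin{corollary}[Intensity at ratio two]\label{cor:intensity}
Let $\Gamma_{21}=\Gamma$, $\Gamma_{32}=2\Gamma$ and $N\ge4$, and let the Ladder start in
$\ket{N,0,0}$. The highest power of $t$ multiplying $e^{-2N\Gamma t}$ in $I(t)$ is the term
\begin{equation}
-\hbar\omega_{32}\Gamma\;\frac{4N\,6^{N-1}\,N!\,(N-3)!}{(N+1)\,(2N-4)!}\;
(\Gamma t)^{N-1}e^{-2N\Gamma t}.
\label{eq:intensity}
\end{equation}
\end{corollary}

\begin{proof}
Set $\Gamma=1$. For $k=1$ the link~\eqref{eq:link} is
$6n(N-n)(2N+1-n)/[(2N-3-n)(2N-n)]$. Its product over $1\le n\le N-1$ is
\begin{equation*}
6^{N-1}\,[(N-1)!]^2\,\frac{2N}{N+1}\,\frac{(N-3)!}{(2N-4)!}.
\end{equation*}
The initial edge contributes $N/(N-2N)=-1$, and~\eqref{eq:lead} supplies $1/(N-1)!$. Only
$\ket{0,1,N-1}$ and $\ket{0,0,N}$ can be reached through the whole chain. The first radiates at
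rate $2N$ on the channel $2\to3$, and the second does not radiate.
\end{proof}

\begin{corollary}[Largest possible degree]\label{cor:max}
For $N\ge4$, every three-level topology has $\nu_N\le N-1$ at all rates. Equality holds for the
Ladder with $\rho=2$.
\end{corollary}

\begin{proof}
A path in the $\Lambda$ or the Vee has at most $N$ non-absorbing states, which gives the bound
there. For the Ladder, suppose first that a class has two states with the same $q_2=k$.
By~\eqref{eq:fixed}, $\rho=1+1/k$ and the class is~\eqref{eq:class}; that description did not use
the assumption $N\ge3k+1$. The class has at most $N$ members if $k\ge2$, and the case $k=1$ is
Theorem~\ref{thm:linear}.

Otherwise the values of $q_2$ in the class are distinct, and it suffices to show that one of
$0,N-1,N$ is missing. A member with $q_2=0$ gives $\lambda\le aN$, and one with $q_2=N$ gives
$\lambda=bN$. The two states with $q_2=N-1$ have exit rates $aN+b(N-1)$ and $2b(N-1)$, and both
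would then exceed $\lambda$.
\end{proof}

\subsection{Equal rates: a zigzag on a parabola}

At $\rho=1$ a class is a zigzag between the two arms of a parabola. Each segment of the zigzag
uses a single channel, so no cancellation can occur.

\begin{theorem}[Jordan form of the equal-rate Ladder]\label{thm:equal}
Let $a=b=1$. Each eigenvalue $-\lambda$ has a single Jordan block, whose size is the number of
integers $x\in[0,N]$ with
\begin{equation}
x(N+1-x)\le\lambda\le N+x(N-x).
\label{eq:window}
\end{equation}
Moreover $\nu_N=\sigma_N+\varepsilon_N$, and this degree is attained from $\ket{N,0,0}$.
\end{theorem}

\begin{proof}
\emph{The classes.} The exit rates are integers. By~\eqref{eq:fixed}, a resonant state with
$q_2=x$ has $q_1=\lambda-x(N+1-x)$ and $q_3=N-\lambda+x(N-x)$. It exists exactly
when~\eqref{eq:window} holds. List the values of $x$ in the order $0,N,1,N-1,\dots$, so that
$x_{2l}=l$ and $x_{2l+1}=N-l$, with indices from $0$ to $N$. Put $f_i=x_i(N+1-x_i)$ and
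$g_i=x_i(N-x_i)$. Direct substitution gives
\begin{equation}
(f_{i+1}-f_i,\ g_{i+1}-g_i)=
\begin{cases}(N-i,\ 0),&i\text{ even},\\(0,\ N-i),&i\text{ odd}.\end{cases}
\label{eq:zigzag}
\end{equation}
Both sequences are nondecreasing, so the indices with $f_i\le\lambda\le N+g_i$ form an interval.
The corresponding states are $\bm u_i=(\lambda-f_i,\ x_i,\ N-\lambda+g_i)$.
By~\eqref{eq:zigzag}, $\bm u_{i+1}$ is reached from $\bm u_i$ by $N-i$ emissions on one channel.
The whole class is thus a chain, and consecutive members are joined by a unique path. Each link
is a single nonzero term. By Lemma~\ref{lem:lead}, one block exhausts the multiplicity.

\emph{The longest class.} The indices $i,\dots,i+\ell$ lie in a common class if and only if
$f_{i+\ell}-g_i\le N$, in which case we may take $\lambda=N+g_i$. We may assume that $i$ is
even, because $g_{i-1}=g_i$ for odd $i$. Put $n=N-i$ and $\kappa=\lceil\ell/2\rceil$, with
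$\ell\ge1$. Then $f_i-g_i=(N-n)/2$, and~\eqref{eq:zigzag} gives
$f_{i+\ell}-f_i=\kappa(n-\kappa+1)$. The condition becomes
\begin{equation}
(2\kappa-1)\,n-2\kappa(\kappa-1)\le N,\qquad\ell\le n\le N,\qquad n\equiv N\pmod 2 .
\end{equation}
The left side increases with $n$, so we take the least admissible $n$.

For even $N$ this is $n=2\kappa$, and the inequality is $(2\kappa)^2\le2N$. The largest $\ell$
is then $\sigma_N$. For odd $N$ and odd $\ell$ we take $n=\ell$ and obtain $\ell^2\le2N-1$, whose
largest odd solution is $\sigma_N$. For odd $N$ and even $\ell$ we take $n=\ell+1$ and obtain
$(\ell+1)^2\le2N+3$. Now $(\sigma_N+2)^2>2N-1$, and both numbers are $1$ modulo $4$. So
$\ell=\sigma_N+1$ is possible exactly when $(\sigma_N+2)^2=2N+3$, that is, when
$\varepsilon_N=1$. In each case the value of $n$ used is at most $N$.

Finally, for even $i$ and $\lambda=N+g_i$, the state $\bm u_i$ has $q_3=0$ and is the first
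member of its class. A unique path leads to it from $\ket{N,0,0}$, so the leading coefficient
remains nonzero for that initial state.
\end{proof}

For example, at $N=8$ the five states
\begin{equation*}
(6,2,0)\prec(2,6,0)\prec(2,3,3)\prec(0,5,3)\prec(0,4,4)
\end{equation*}
all have exit rate $20$ and produce the term $t^4e^{-20t}$.

\subsection{All remaining ratios}

In the remaining cases the length of a resonant chain is controlled by the divisors of one
integer. We use the classical estimate $\tau(n)\le\exp(C_0\log n/\log\log n)$ for $n\ge3$, where
$\tau(n)$ is the number of positive divisors of $n$ and $C_0$ is
absolute~\cite[Theorem~317]{HardyWright}.

\begin{proposition}[Subpolynomial degree]\label{prop:rest}
The $\Lambda$ and the Vee with $\rho=1$ have $\nu_N=1$ for $N\ge3$. For any rational $\rho$ in
the $\Lambda$ or the Vee, and for rational $\rho\notin\{1,2,\frac32,\frac43,\dots\}$ in the
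Ladder,
\begin{equation}
\nu_N+1\le2\max_{n\le3N^8}\tau(n)\le N^{C/\log\log N}\qquad(N\ge3),
\end{equation}
with an absolute constant $C$.
\end{proposition}

\begin{proof}
At $a=b=1$, equation~\eqref{eq:hub} gives $r=h(M-h)$. As $h$ is strictly monotone along paths, a
resonant chain has at most two members. Chains with two members exist for $N\ge3$: take $h=N$
and $h=2$ in the $\Lambda$, or $h=1$ and $h=N$ in the Vee. All their interior gaps are positive,
so their links are nonzero.

For general rational $\rho$, scale the rates so that $a$ and $b$ are coprime integers. A
coincidence means $a\,\Delta F+b\,\Delta F'=0$, where $\Delta F$ and $\Delta F'$ are the
differences of the two edge factors. Then $b$ divides $\Delta F$ and $a$ divides $\Delta F'$.
Edge factors lie in $[0,N^2]$. If $\max(a,b)>N^2$, one difference must vanish, and then so does
the other. In that case Lemma~\ref{lem:short} gives $\nu_N\le1$.

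Now let $a,b\le N^2$. It suffices to consider $0<\lambda\le2N^4$. In the $\Lambda$ and the Vee,
the members of a resonant chain have distinct values of $h$, each dividing $\lambda$. There are
at most $\tau(\lambda)$ of them.

In the Ladder, let $K=c^2\lambda-ab[c(N+1)-a]$, so that $|K|\le3N^8$. We have $c\ne0,1$ by
hypothesis. If $c=-1$ then $K>0$. If $|c|>1$ then $K\equiv a^2b\not\equiv0\pmod c$, since $c$ is
coprime to $ab$. So $K\ne0$. By~\eqref{eq:factor}, $cq_2-a$ is one of the $2\tau(|K|)$ signed
divisors of $K$. Each divisor fixes $q_2$, and then~\eqref{eq:fixed} fixes $q_1$.
Lemma~\ref{lem:lead} and the divisor estimate complete the proof.
\end{proof}

The degree can exceed one in these cases. In the $\Lambda$ with $N=4$, $a=1$ and $b=2$, the
consecutive states $(4,0,0)\to(3,1,0)\to(2,1,1)$ all have exit rate $12$ and give
$t^2e^{-12t}$. This completes the proof of Theorem~\ref{thm:main}.

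\section{Macroscopic blocks in an arbitrary level scheme}
\label{sec:cascade}

Among the three topologies, only the Ladder reaches a degree proportional to $N$. It is also the
only one with a \emph{cascade}, meaning a level that both receives and emits. The same feature
decides the question for any number of levels. The counting in part~(i) below is adapted from
Jarn\'ik's argument for lattice points on convex curves~\cite{Jarnik}.

\begin{theorem}[Cascade criterion]\label{thm:cascade}
Consider a level scheme with $d$ levels.
\begin{itemize}
\item[(i)] If it has no cascade, then $\nu_N\le3N^{1-1/d}$ for all rates and all $N$.
\item[(ii)] If it is dipole-allowed and has a cascade, then there are positive rates,
independent of $N$, for which $\nu_N\ge N-1$ for all $N\ge4$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Without a cascade, every emission moves an atom from an emitting level directly to a dark
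one. Each step $\bm\delta$ of a resonant chain therefore has $\delta_m\le0$ on emitting levels
and $\delta_n\ge0$ on dark levels.

We claim that no step occurs twice. Suppose $\bm\delta$ is taken from $\bm u$ and again from a
later state $\bm u+\bm\eta$. Then $\eta_m\le\delta_m$ on emitting levels and $\eta_n\ge\delta_n$
on dark levels. All four endpoints are resonant, so~\eqref{eq:rates} gives
\begin{align*}
0&=r(\bm u+\bm\eta+\bm\delta)-r(\bm u+\bm\eta)-r(\bm u+\bm\delta)+r(\bm u)\\
&=\sum_{m\to n}\Gamma_{nm}(\eta_m\delta_n+\delta_m\eta_n)
\ \le\ 2\sum_{m\to n}\Gamma_{nm}\,\delta_m\delta_n .
\end{align*}
No term of the last sum is positive, and any channel used by $\bm\delta$ gives a negative term.
This is a contradiction.

Let $B=\lfloor N^{1/d}\rfloor\ge N^{1/d}/2$. A step is determined by $d-1$ of its coordinates,
whose signs are fixed. So at most $B^{d-1}$ distinct steps move fewer than $B$ atoms. Each atom
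moves at most once, so at most $N/B$ steps move $B$ atoms or more. A chain therefore has at most
$B^{d-1}+N/B\le3N^{1-1/d}$ steps, and Lemma~\ref{lem:lead} applies.

(ii) Choose a level $\alpha$ whose longest outgoing route has exactly two channels, and let
$\alpha\to\beta\to\gamma$ be such a route. Then $\gamma$ is dark, and parity excludes a channel
$\alpha\to\gamma$. Every route from $\alpha$ to $\gamma$ thus has the form
$\alpha\to\beta'\to\gamma$. Take all rates except $\Gamma_{\gamma\beta}$ positive and
algebraically independent over $\mathbb{Q}$, and set
\begin{equation}
\Gamma_{\gamma\beta}=\Gamma_{\beta\alpha}+\sum_{n:\ \alpha\to n}\Gamma_{n\alpha}.
\label{eq:tune}
\end{equation}
For $0\le j\le N-1$ let $\bm u_j$ have $(q_\alpha,q_\beta,q_\gamma)=(N-1-j,1,j)$, with all other
levels empty. By~\eqref{eq:tune} these states share the exit rate
\begin{equation*}
\lambda=N\Gamma_{\gamma\beta}+\sum_{n\ne\gamma:\ \beta\to n}\Gamma_{n\beta}.
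\end{equation*}

A path from $\bm u_0$ to $\bm u_{N-1}$ consists of transfers from $\alpha$ to $\gamma$. It
populates only $\alpha$, $\gamma$ and the middle levels $\beta'$. For a resonant state on such a
path, expand $r=\lambda$ in the independent rates. The coefficient of $\Gamma_{\gamma\beta'}$
gives $q_{\beta'}=0$ for each $\beta'\ne\beta$. The coefficient of $\Gamma_{\beta\alpha}$ gives
\begin{equation*}
q_\alpha(q_\beta+1)+2q_\beta(q_\gamma+1)=2N .
\end{equation*}
This is the resonance condition of Theorem~\ref{thm:linear} with $k=1$. So the state belongs
to~\eqref{eq:class}, and the $\bm u_j$ again form the unique longest chain.

The link $L(\bm u_j,\bm u_{j+1})$ has two terms through $\beta$, and one through each
$\beta'\ne\beta$. It is a rational function of the independent rates with rational coefficients.
Evaluate it at $\Gamma_{\beta\alpha}=1$, with all other independent rates zero. Each path
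through $\beta'\ne\beta$ then has weight $0$ and gap $-2$, while the two remaining paths give the
positive value~\eqref{eq:link}. The rational function is thus not identically zero, and it does
not vanish at the chosen rates. Lemma~\ref{lem:lead} gives a term $t^{N-1}e^{-\lambda t}$.
\end{proof}

Among the four-level topologies of~\cite{Lutsukh2026}, the Y, inverted Y, closed cascade and
diamond therefore admit degree at least $N-1$ at suitable rates. The tripod, inverted tripod and
double-$\Lambda$ have $\nu_N\le3N^{3/4}$ at all rates.

\section{Conclusions and outlook}
\label{sec:conclusions}

We have determined how large the polynomial factors in the Bateman solution of cooperative
decay can be. On the SU(3) triangle the growth exponent of the degree is $1$, $\frac12$ or $0$
(Theorem~\ref{thm:main}). The nonzero exponents belong to the Ladder at the ratios $1+1/k$ and
$1$, where the degree is known exactly (Theorems~\ref{thm:linear} and~\ref{thm:equal}). For any
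number of levels, the sharp bound at independent rates is $\mu(\C)$
(Theorem~\ref{thm:generic}), and a dipole-allowed scheme has blocks of macroscopic size at some
rates precisely when it has a cascade (Theorem~\ref{thm:cascade}). Diagonal density matrices
form an invariant subspace of the Lindblad generator, so that generator has Jordan blocks at
least as large as those found here.

These results concern the exact form of the solution. We do not claim that the high powers of
$t$ dominate the burst. Two questions remain open. At the rational ratios of
Proposition~\ref{prop:rest} other than $\rho=1$, we have not decided whether $\nu_N$ is bounded
in $N$; Remark~\ref{rem:cancel} shows that counting coincidences is not enough to prove a lower
bound. We also do not know the optimal exponent in Theorem~\ref{thm:cascade}(i) for $d\ge4$.

\section*{Data availability}
This work is analytical. No data, simulations or computer calculations were used.

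\end{document}
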